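\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathfrak{R}}

\title[Spanning sets of the relation space]{On spanning sets of the relation space\\
and pole orders along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linear dependencies among the forms defining a hyperplane arrangement make up its relation space. Le and Mohammadi showed that a set of relations spans this space exactly when the Orlik--Terao ideal is a certain colon ideal attached to the set. In this note we give a short, self-contained proof of their theorem over an arbitrary field. It uses only linear algebra and the order of a pole of a rational function in one variable. The primality of the Orlik--Terao ideal, on which the original proof depends, is not used and comes out as a corollary.
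\end{abstract}

\maketitle

\section{Introduction}

A relation of a hyperplane arrangement is a linear dependency among its defining forms. When every relation is a combination of relations involving three hyperplanes, the arrangement is said to be \emph{2-formal}. The notion goes back to Falk and Randell \cite{FR}, who verified it for $K(\pi,1)$ arrangements. Yuzvinsky \cite{Y} verified it for free arrangements and showed that it cannot be read off from the intersection lattice. It can be read off from the quadratic part of the Orlik--Terao ideal, as Schenck and Toh\v{a}neanu discovered \cite[Theorem 2.3]{ST}. Le and Mohammadi \cite[Theorem 3.1]{LM} extended this to a characterization of all spanning sets of the relation space by means of a colon ideal.

The proof in \cite{LM} has two ingredients. One is a lemma that transports ideal membership through the inversion of the variables. The other, which carries most of the weight, is the primality of the Orlik--Terao ideal. Primality is also used for the 2-formal case in the revised version of \cite{ST}. It is derived in \cite[Proposition 2.1]{ST} from Terao's Hilbert series formula \cite{T} and the Gr\"obner basis theorem of Proudfoot and Speyer \cite[Theorem 4]{PS}. The latter theorem, which already implies primality, is proved by computing the degree of a variety through flat degenerations and deletion--contraction, and matching it with the number of facets of the broken circuit complex. The generalization by Scholten and Vinzant \cite{SV} also proceeds by a degree recursion, and that of Fink, Speyer and Woo \cite{FSW} uses the Huh--Katz formula for a cohomology class.

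Our purpose is to prove the theorem of Le and Mohammadi without either ingredient. Section 2 fixes the definitions and introduces the curves on which we test polynomials. The theorem is proved in Section 3 (Theorem \ref{main}). The one substantial step is Lemma \ref{key}: if the leading term of a polynomial cannot be reduced, then we write down a curve along which that term has a higher pole than all the others, so that nothing can cancel it. No Hilbert series, degree computation or induction on the arrangement occurs, and no result on arrangements is quoted. Primality follows in a few lines (Corollary \ref{prime}). The ideas taken from earlier work are listed in Remark \ref{credit}, and the last section displays the curves in two small cases.

In what follows, $K$ is any field, and $\A=\{H_1,\ldots,H_n\}$ is a central arrangement in a $K$-vector space $V$, with $H_i=\ker\alpha_i$ for nonzero $\alpha_i\in V^*$. We put $S=K[x_1,\ldots,x_n]$ and $[n]=\{1,\ldots,n\}$. We abbreviate $x_\Gamma=\prod_{i\in\Gamma}x_i$ for $\Gamma\subseteq[n]$, and $x^a=x_1^{a_1}\cdots x_n^{a_n}$.

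\section{Background}

The first two subsections recall the objects that appear in the theorem, in the notation of \cite{LM}. The third describes the curves used in the proof.

\subsection{The relation space}

A \emph{relation} of $\A$ is a linear form $r=\sum_i c_ix_i\in S$ with $\sum_i c_i\alpha_i=0$. The relations form the \emph{relation space} $F(\A)$. Since $\alpha_i\neq0$, no variable is a relation. For $\R\subseteq F(\A)$ we write $K\R$ for the span of $\R$, and we call $\A$ \emph{$\R$-generated} if $K\R=F(\A)$. Let
\[
Z(\R)=\{v\in K^n\mid r(v)=0\ \text{for all}\ r\in\R\}.
\]
We will use twice the elementary fact that a linear form lies in the span of a set of linear forms if and only if it vanishes at their common zeros in $K^n$.

\subsection{The Orlik--Terao ideal}

For a linear form $r=\sum_i c_ix_i$, set $\supp(r)=\{i\mid c_i\ne0\}$ and
\begin{equation}\label{iota}
\iota(r)=\sum_{i\in\supp(r)}c_i\,x_{\supp(r)-i}
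=x_{\supp(r)}\cdot r(x_1^{-1},\ldots,x_n^{-1}).
\end{equation}
The \emph{Orlik--Terao ideal} is $I(\A)=(\iota(r)\mid r\in F(\A))$. A subset $\R$ of $F(\A)$ determines the subideals
\[
J(\R)=(\iota(r)\mid r\in\R)\ \subseteq\ I(\R)=(\iota(r)\mid r\in K\R).
\]

Monomials are ordered lexicographically with $x_1<\cdots<x_n$. That is, $x^b<x^a$ if $b_j<a_j$ at the last index $j$ where $a$ and $b$ differ. This is a well-ordering compatible with multiplication. The leading monomial of $f\neq0$ is denoted $\ini(f)$. For a nonzero linear form $r$,
\begin{equation}\label{lead}
\ini(\iota(r))=x_{\supp(r)-i},\quad\text{where}\quad i=\min\supp(r).
\end{equation}

\subsection{Curves from the relation space}

Let $t$ be a new variable. For a nonzero $g\in K(t)$, let $\ord g$ be its order of vanishing at $t=0$, which is negative at a pole.

\begin{definition}
An \emph{$\R$-curve} is a finite sum $p=\sum_k t^ku_k\in K[t]^n$, with all $u_k\in Z(\R)$, whose coordinates $p_1,\ldots,p_n$ are nonzero polynomials. We then write $p^{-1}=(p_1^{-1},\ldots,p_n^{-1})\in K(t)^n$.
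\end{definition}

By \eqref{iota}, for every $\R$-curve $p$ and every linear form $r$,
\begin{equation}\label{value}
\iota(r)(p^{-1})=0\quad\Longleftrightarrow\quad r(p)=0.
\end{equation}

\begin{lemma}\label{vanish}
If $p$ is an $\R$-curve, then all elements of $I(\R)$ and of $\sqrt{J(\R)}:x_{[n]}$ vanish at $p^{-1}$.
\end{lemma}

\begin{proof}
For $r\in K\R$ we have $r(p)=\sum_kt^kr(u_k)=0$, so \eqref{value} gives the claim for $I(\R)$. If a power of $x_{[n]}f$ lies in $J(\R)\subseteq I(\R)$, then $x_{[n]}f$ vanishes at $p^{-1}$. As $x_{[n]}$ does not, $f$ does.
\end{proof}

\section{Spanning sets and the Orlik--Terao ideal}

This section contains the proof of the following theorem and two of its consequences.

\begin{theorem}[{Le--Mohammadi \cite[Theorem 3.1]{LM}}]\label{main}
For a central arrangement $\A$ and any subset $\R$ of $F(\A)$, the following are equivalent:
\begin{enumerate}
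\item $\A$ is $\R$-generated;
\item $I(\A)=J(\R):x_{[n]}$;
\item $I(\A)=\sqrt{J(\R)}:x_{[n]}$.
\end{enumerate}
\end{theorem}

The proof rests on a converse to Lemma \ref{vanish}.

\begin{lemma}\label{key}
If $f\in S$ satisfies $f(p^{-1})=0$ for every $\R$-curve $p$, then $f\in I(\R)$.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample $f$ whose leading monomial $x^a$ is as small as possible. Let $\Gamma=\{j\mid a_j>0\}$.

For each $i\in[n]$, the variable $x_i$ is outside the span of $\R\cup\{x_j\mid j\in\Gamma,\ j>i\}$. Otherwise $K\R$ would contain a form $r=x_i+\sum_{j\in\Gamma,\,j>i}c_jx_j$. By \eqref{lead}, $\ini(\iota(r))$ would divide $x^a$, and subtracting a multiple of $\iota(r)$ from $f$ would give, by Lemma \ref{vanish}, a counterexample with a smaller leading monomial. Hence there is $v_i\in Z(\R)$ with
\[
x_i(v_i)=1\qquad\text{and}\qquad x_j(v_i)=0\quad\text{for all } j\in\Gamma \text{ with } j>i.
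\]

Fix an integer $N\geq2$ larger than $\deg f$, put $w_i=N^{i-1}$, and let
\[
p=t^{w_1}v_1+\cdots+t^{w_n}v_n .
\]
The coordinate $p_j=\sum_i x_j(v_i)\,t^{w_i}$ contains the term $t^{w_j}$, and when $j\in\Gamma$ it contains no lower term. So $p$ is an $\R$-curve, and
\[
\ord p_j\leq w_j\quad\text{for all } j,\qquad\text{with equality for } j\in\Gamma.
\]
Every monomial $x^b\neq x^a$ of $f$ therefore satisfies
\[
\sum_j b_j\ord p_j\ \leq\ \sum_j b_jw_j\ <\ \sum_j a_jw_j\ =\ \sum_j a_j\ord p_j .
\]
The strict inequality holds because the $b_j$ and the $a_j$ are the digits of its two sides in base $N$, and $x^b<x^a$. Thus, when $f$ is evaluated at $p^{-1}$, its leading term has strictly smaller order than each of its other terms. It follows that $f(p^{-1})\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{iota}, the polynomial
\[
x_{[n]-\supp(r)}\,\iota(r)=x_{[n]}\cdot r(x_1^{-1},\ldots,x_n^{-1})
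\]
depends linearly on $r$. It lies in $J(\R)$ for $r\in\R$, hence for all $r\in K\R$. This gives the first inclusion in
\begin{equation}\label{chain}
I(\R)\ \subseteq\ J(\R):x_{[n]}\ \subseteq\ \sqrt{J(\R)}:x_{[n]}\ \subseteq\ I(\R).
\end{equation}
The second is trivial, and the third follows from Lemmas \ref{vanish} and \ref{key}. So (ii) and (iii) both say that $I(\A)=I(\R)$, and this holds by definition under (i).

Conversely, assume $I(\A)=I(\R)$. Choose a basis $u_1,\ldots,u_d$ of $Z(\R)$ and let $q=\sum_k t^ku_k$. A linear form vanishes at $q$ exactly when it vanishes on $Z(\R)$, that is, when it lies in $K\R$. No variable lies in $K\R$, so $q$ is an $\R$-curve. If $r\in F(\A)$, then $\iota(r)\in I(\R)$ vanishes at $q^{-1}$ by Lemma \ref{vanish}. Now \eqref{value} gives $r(q)=0$, so $r\in K\R$. This proves (i).
\end{proof}

The chain \eqref{chain} also establishes the equalities of \cite[Corollary 3.3]{LM}, whether or not $\R$ spans. Next we recover the primality statement of \cite[Theorem 4]{PS} and \cite[Proposition 2.1]{ST}.

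\begin{corollary}\label{prime}
For every $\R\subseteq F(\A)$ the ideal $I(\R)$ is prime. In particular, $I(\A)$ is prime.
\end{corollary}

\begin{proof}
The quotient $S/(\R)$ is a polynomial ring in which the classes $\bar x_i$ of the variables are nonzero. Let $D$ be the domain obtained by inverting them, and define $\varphi\colon S\to D$ by $x_i\mapsto\bar x_i^{-1}$. Then $I(\R)\subseteq\ker\varphi$ by \eqref{iota}. Each $\R$-curve $p$ gives a homomorphism $D\to K(t)$, $\bar x_i\mapsto p_i$, which sends $\varphi(f)$ to $f(p^{-1})$. Hence $\ker\varphi\subseteq I(\R)$ by Lemma \ref{key}.
\end{proof}

The criterion for 2-formality in \cite[Corollary 3.7]{LM} and in the revised version of \cite{ST} is the case $k=2$ of the next statement, which is part of \cite[Corollary 3.6]{LM}.

\begin{corollary}
Let $k\geq2$, and let $I_{\leq k}(\A)$ be generated by the elements of $I(\A)$ of degree at most $k$. The relations involving at most $k+1$ hyperplanes span $F(\A)$ if and only if $I(\A)=I_{\leq k}(\A):x_{[n]}$.
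\end{corollary}

\begin{proof}
Let $\R$ be the set of these relations. For $r\neq0$, the polynomial $\iota(r)$ is homogeneous of degree $|\supp(r)|-1$. So $I_{\leq k}(\A)=J(\R)$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}\label{credit}
(i) Quoting the primality of $I(\A)$ amounts to assuming a special case of the theorem. Indeed, for $\R=F(\A)$ condition (ii) reads $I(\A)=I(\A):x_{[n]}$. This says that $S/I(\A)$ embeds in its localization at $x_{[n]}$, and inversion of the variables identifies that localization with the domain $D$ above. In our proof this case needs no separate treatment. Lemma \ref{key} takes the place of the results of \cite{PS,ST,T}, and evaluation at $p^{-1}$ takes the place of the transport argument in \cite[Lemmas 2.2 and 3.2]{LM}.

(ii) Several elements of the proof are not new. The first inclusion in \eqref{chain} is obtained by clearing denominators, as in \cite[Lemma 3.2]{LM} and in the revised proof of \cite[Theorem 2.5]{ST}. The space $Z(\R)$ is used in \cite{LM}, following \cite{Y}. The role of broken circuits as the leading monomials \eqref{lead} is the theme of \cite{PS}, and replacing a monomial order by weights is a standard device. The curve in Lemma \ref{key} is a one-parameter counterpart of the flags along which Szenes \cite{Sz} and Brion and Vergne \cite{BV} take iterated residues, in order to separate the fractions indexed by bases with no broken circuit. Limits along lines, taken for one coordinate at a time, appear in the degree estimate of \cite{SV}. What we have not seen elsewhere is the use of a single curve, built from the leading monomial, to settle ideal membership in one step.
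\end{remark}

\section{Examples}

We illustrate the two curves that occur in Section 3. Here $y,z$ are the coordinates on $K^2$.

\begin{example}
Let $\A$ be defined by $y,\ z,\ y+z$, and let $\R=\{r\}$ with $r=x_1+x_2-x_3$. Then $\iota(r)=x_2x_3+x_1x_3-x_1x_2$ has leading monomial $x_2x_3$. This does not divide the leading monomial of
\[
f=x_1x_3+c_1x_2^2+c_2x_1x_2+c_3x_1^2\qquad(c_1,c_2,c_3\in K).
\]
In the construction of Lemma \ref{key} we have $\Gamma=\{1,3\}$, and we may take $N=3$, $v_1=(1,-1,0)$, $v_2=(-1,1,0)$ and $v_3=(0,1,1)$. This gives
\[
p=(t-t^3,\ -t+t^3+t^9,\ t^9).
\]
The orders $(1,1,9)$ of the coordinates agree with the weights $(1,3,9)$ on $\Gamma$. At $p^{-1}$ the monomial $x_1x_3$ has a pole of order $10$, while $x_2^2$, $x_1x_2$ and $x_1^2$ have poles of order $2$. Hence $f\notin\sqrt{J(\R)}:x_{[3]}$.
\end{example}

\begin{example}
Suppose that $K$ does not have characteristic $2$. Add the line $y-z=0$ to the previous arrangement, and keep $\R=\{r\}$. The basis $(1,0,1,0)$, $(0,1,1,0)$, $(0,0,0,1)$ of $Z(\R)$ gives the curve $q=(t,\ t^2,\ t+t^2,\ t^3)$. The relation $r'=x_1-x_2-x_4$, which is missing from $K\R$, has $r'(q)=t-t^2-t^3\neq0$. So $\iota(r')$ belongs to $I(\A)$ but not to $\sqrt{J(\R)}:x_{[4]}$.
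\end{example}

\end{document}
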